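\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amscd}

\title{Scrambled simplices and joins of circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{df}[theorem]{Definition}
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lm}[theorem]{Lemma}

\newcommand{\nin}{\noindent}
\newcommand{\pr}{\nin{\bf Proof.} }
\newcommand{\da}{\Delta}
\newcommand{\ra}{\rightarrow}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\id}{\mathrm{id}}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
The distinct subwords of a word $w$ are the simplices of a
$\da$-complex $\da_w$, called a scrambled simplex. Kozlov proved that
$\da_w$ is contractible unless $w$ is a so-called spherical word, in
which case it deformation retracts onto an explicit subcomplex with
the homotopy type of a sphere of odd dimension.

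In this paper we give a short proof of the full theorem. We show that
concatenation of words is a homotopy equivalence
$S^1*\da_v\ra\da_{auav}$ whenever the letter $a$ does not occur
in~$u$, and we iterate. The argument uses neither homology nor
homotopy groups.
\end{abstract}

\maketitle

\section{A family of $\da$-complexes indexed by words}

\subsection{Introduction} $\,$

\nin Write the letters of a word $w$, in order, on the vertices of a
simplex. Each face then spells a subword of~$w$. Gluing together the
faces which spell the same subword produces the {\it scrambled
simplex}~$\da_w$. The word $abc$ gives a triangle, the word $aa$ gives
a circle, and the word $aaa$ gives the Dunce hat of
Zeeman,~\cite{Ze64}.

The spaces $\da_{a^n}$ go back to Andersen, Marjanovi\'c, and Schori,
\cite{AMS}, who found their homotopy types by means of the homotopy
addition theorem. The general family is due to Kozlov, \cite{Ko16}.
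His main result, \cite[Theorem~5.14]{Ko16}, says the following. If $w$
can be cut into $t$ blocks $a_iu_ia_i$, with the letter $a_i$ absent
from the word $u_i$, then $\da_w$ strongly deformation retracts onto
$\da_{a_1^2\dots a_t^2}$ and has the homotopy type of $S^{2t-1}$. If
there is no such cutting, then $\da_w$ is contractible.

The proof in \cite{Ko16} is the only one known to us. It computes the
fundamental group of every $\da_w$, develops normal forms for subwords
(the left-, right-, and $p$-shifted exponential presentations), builds
algebraic Morse matchings on these normal forms, and returns from
homology to homotopy through the theorems of Hurewicz and Whitehead.
The matched pairs cannot in general be removed by collapses, since
already the Dunce hat has no free face.

None of these steps is needed here. Instead of shrinking $\da_w$ to a
subcomplex, we map a simpler complex into it. Suppose $w=auav$, with
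$a$ absent from~$u$, and let $c$ be a new letter. The complex
$\da_{ccv}$ is the join $S^1*\da_v$, and renaming $c$ to $a$ maps it
to~$\da_w$. Apart from elementary expansions, the first complex is
built from a point by attaching the cells $ccy$, and the second one by
attaching the cells $aay$, where in both cases $y$ runs through the
subwords of~$v$. The renaming matches these cells, so it is a homotopy
equivalence. Induction on the number of blocks then gives Kozlov's
theorem, stated below as Theorem~\ref{thm:main}. It also gives an
explicit homotopy equivalence $S^{2t-1}\ra\da_w$.

Several ingredients have predecessors. The combinatorial notions, and
the join formula for disjoint alphabets, are those of~\cite{Ko16}. Our
Proposition~\ref{prop:key} lifts to spaces the equality of the Euler
characteristics of $\da_{auav}$ and $\da_v$ found in
\cite[Proposition~3.5]{Ko16}, and a new letter is used in
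\cite[Proposition~4.1]{Ko16} to treat the words $aua$. Prepending a
fixed letter is the standard contraction of complexes of words, see,
e.g.,~\cite{Ke05}, and alternating expansions with cell attachments is
the basic scheme of Forman's discrete Morse theory,~\cite{Fo98}. What
we add is the comparison of $\da_{auav}$ with $\da_{ccv}$. No result
of these papers is assumed.

\subsection{Preliminaries} $\,$

\nin All our $\da$-complexes are finite, and we do not distinguish
them from their geometric realizations; see \cite[Section~2.1]{Ha02}.
A {\it $\da$-map} sends $n$-simplices to $n$-simplices and commutes
with taking the $i$th face, for all $n$ and~$i$. It induces a
continuous map which preserves barycentric coordinates.

The join $X*Y$ of two $\da$-complexes is again a $\da$-complex. Its
simplices are those of $X$, those of $Y$, and the joins $\sigma*\tau$
of a simplex of $X$ with a simplex of $Y$, the vertices of $\sigma$
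being listed first. Recall that the join is associative, that a join
of homotopy equivalences is a homotopy equivalence, and that
$S^m*S^n\cong S^{m+n+1}$. We set $S^{-1}:=\emptyset$ and
$X*\emptyset:=X$.

We quote two textbook facts. The first one is
\cite[Lemma~3.7]{Mi63}, with the map constructed in its proof, applied
one cell at a time. It is also a special case of the gluing theorem
\cite[7.5.7]{Br06}. The second one is
\cite[Proposition~0.16 and Corollary~0.20]{Ha02}.

\begin{lm}\label{lm:attach}
Let $g:A'\ra A$ be a homotopy equivalence. Attach finitely many
$n$-cells to $A'$ along maps $\alpha_j:S^{n-1}\ra A'$, and to $A$
along the maps $g\circ\alpha_j$. Then the extension of $g$ by the
identity on each cell is a homotopy equivalence.
\end{lm}

\begin{lm}\label{lm:sdr}
If the inclusion of a subcomplex $A$ into a CW complex $X$ is a
homotopy equivalence, then $A$ is a strong deformation retract of~$X$.
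\end{lm}

\subsection{Words and their complexes} $\,$

\nin A {\it word} is a finite, possibly empty, sequence of letters,
and $l(w)$ is the length of the word~$w$. We write $x\leq w$, and call
$x$ a {\it subword} of $w$, if $x$ can be obtained from $w$ by
deleting letters. A subword is just a word: it does not remember which
positions were deleted.

\begin{df}
The {\bf scrambled simplex} $\da_w$ is the $\da$-complex having one
$n$-simplex for each subword of $w$ of length $n+1$, for all
$n\geq 0$. The $i$th face of a simplex is obtained by deleting its
$i$th letter.
\end{df}

Thus $\da_x$ is a subcomplex of $\da_w$ whenever $x\leq w$, and the
empty word gives the empty complex.

\begin{df}
Let $a$ be a letter which does not occur in the word $u$. Then the
word $aua$ is called {\bf circular}, and the word $au$ is called
{\bf conical}. A concatenation $a_1u_1a_1\dots a_tu_ta_t$ of $t\geq 0$
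circular words is called {\bf spherical}, and $a_1^2\dots a_t^2$ is
its {\bf fundamental subword}.
\end{df}

The letters $a_1,\dots,a_t$ need not be distinct. A nonempty word is
conical if its first letter does not recur. Otherwise it has exactly
one circular prefix, which ends at the second occurrence of that
letter. Removing circular prefixes for as long as possible, we see
that every word has a unique factorization
\begin{equation}\label{eq:fact}
w=(a_1u_1a_1)\dots(a_tu_ta_t)\,r,\qquad t\geq 0,
\end{equation}
in which the bracketed words are circular and $r$ is empty or conical.
The word $w$ is spherical precisely when $r$ is empty.

\section{First properties and an example}

\subsection{The concatenation maps} $\,$

\nin The simplices of $\da_p*\da_q$ are the pairs $(x,y)$ of words
$x\leq p$ and $y\leq q$, not both empty, and faces are again obtained
by deleting letters. Hence, whenever $pq\leq w$, we have a $\da$-map
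\[\da_p*\da_q\ra\da_w,\qquad (x,y)\mapsto xy.\]
We call it, as well as its analog for any number of factors, the
{\it concatenation map}. Every subword of $pq$ has the form $xy$, and
if $p$ and $q$ share no letter, then $xy$ determines $x$ and~$y$. So
concatenation is an isomorphism
\begin{equation}\label{eq:join}
\da_p*\da_q\cong\da_{pq},\quad
\text{if $p$ and $q$ share no letter.}
\end{equation}
Since $\da_a$ is a point, it follows that $\da_r$ is a cone for every
conical word~$r$.

\subsection{The Dunce hat} $\,$

\nin The following version of the usual argument for the Dunce hat is
the model for our proof. By~\eqref{eq:join}, the complex $\da_{cca}$
is a cone over a circle. Renaming $c$ to $a$ maps it to $\da_{aaa}$.
The $1$-skeleton of $\da_{cca}$ is the loop $cc$ with the pendant edge
$ca$. It deformation retracts onto $cc$, which is mapped
homeomorphically onto the $1$-skeleton $aa$ of $\da_{aaa}$. So the
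renaming is a homotopy equivalence of $1$-skeleta. By
Lemma~\ref{lm:attach} it remains one after the $2$-cells $cca$ and
$aaa$ are attached. Hence $\da_{aaa}$ is contractible.

\section{The main theorem}

\subsection{The rank filtration} $\,$

\nin Fix a word $w=auav$, where the letter $a$ does not occur in~$u$.
The words $u$ and $v$ may be empty, and $a$ may occur in~$v$.

\begin{df}
The {\bf rank} of a word $z$ is $l(z)-1$ if $z$ begins with $a$, and
$l(z)$ otherwise. For $n\geq 0$, let $F_n$ consist of the simplices of
$\da_w$ of rank at most~$n$. For $n\geq 1$, set
\[G_n:=F_{n-1}\cup\{aay\,|\,y\leq v,\ l(y)=n-1\}.\]
\end{df}

Note that $F_0$ is the single vertex $a$, and that $F_n=\da_w$ for
large~$n$.

\begin{lm}\label{lm:filt}
For all $n\geq 1$, the sets $F_{n-1}\subseteq G_n\subseteq F_n$ are
subcomplexes of $\da_w$, and
\begin{enumerate}
\item[(1)] $G_n$ is obtained from $F_{n-1}$ by attaching the
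$n$-simplices $aay$ along their boundaries;
\item[(2)] $F_n$ deformation retracts onto $G_n$.
\end{enumerate}
\end{lm}

\pr Deleting a letter lowers the rank, unless the word begins with $a$
before the deletion and does not begin with $a$ after it. In that
case the deleted letter is the first one, and the rank is unchanged.
In particular, every $F_n$ is a subcomplex.

A word of rank $n\geq 1$ has exactly one of the forms
\[x,\qquad ax,\qquad aay,\]
where $x$ has length $n$ and does not begin with $a$, and $y$ has
length $n-1$. Furthermore,
\[x\leq w\iff ax\leq w,\qquad\qquad aay\leq w\iff y\leq v.\]
The first equivalence holds because an occurrence of $x$ cannot use
the first letter of~$w$. The second one holds because $v$ is what
follows the second $a$ in~$w$. So the simplices of rank $n$ are the
simplices $aay$ in the definition of $G_n$, together with disjoint
pairs $\{x,ax\}$. By the first paragraph, all their facets lie in
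$F_{n-1}$, except for the first facet of $ax$, which is~$x$.

This proves (1). It also shows that $F_n$ is obtained from $G_n$ by
gluing in, for each pair $\{x,ax\}$, a standard $n$-simplex along the
union of all its facets but the first. A simplex strongly deformation
retracts onto such a union, and (2) follows. \qed

\subsection{Splitting off a circle} $\,$

\nin We now compare two of these filtrations.

\begin{prop}\label{prop:key}
Let $w=auav$, where the letter $a$ does not occur in~$u$. Then the
concatenation map $\varphi:\da_{aa}*\da_v\ra\da_w$ is a homotopy
equivalence.
\end{prop}

\pr Let $c$ be a letter which does not occur in~$w$.
By~\eqref{eq:join} we have
$\da_{aa}*\da_v\cong\da_{cc}*\da_v\cong\da_{ccv}$, and under this
identification $\varphi:\da_{ccv}\ra\da_w$ renames $c$ to~$a$.

Lemma~\ref{lm:filt} applies also to the word $ccv$, with $c$ in the
role of $a$ and with $u$ empty. Call the resulting subcomplexes $F'_n$
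and~$G'_n$. The map $\varphi$ preserves length and takes words
beginning with $c$ to words beginning with $a$, so it does not
increase the rank. It also takes $ccy$ to $aay$. Hence, for each
$n\geq 1$, it restricts to the vertical maps of a commutative diagram
\[
\begin{CD}
F'_{n-1} @>{\subseteq}>> G'_n @>{\subseteq}>> F'_n\\
@VVV @VVV @VVV\\
F_{n-1} @>{\subseteq}>> G_n @>{\subseteq}>> F_n.
\end{CD}
\]
Suppose the left vertical map is a homotopy equivalence. By
Lemma~\ref{lm:filt}(1), the middle column arises from the left one by
attaching the cells $ccy$ and $aay$, indexed by the same words~$y$.
Since $\varphi$ is a $\da$-map, the attaching map of $aay$ is that of
$ccy$ followed by~$\varphi$. So the middle vertical map is a homotopy
equivalence by Lemma~\ref{lm:attach}. By Lemma~\ref{lm:filt}(2), so is
the right one.

Both $F'_0$ and $F_0$ are points. By induction, $F'_n\ra F_n$ is a
homotopy equivalence for all $n$, and for large $n$ this map
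is~$\varphi$. \qed

\subsection{The proof of the main theorem} $\,$

\nin It remains to iterate Proposition~\ref{prop:key}.

\begin{thm}[Kozlov]\label{thm:main}
The following holds for every word $w$.
\begin{enumerate}
\item[(1)] Unless $w$ is spherical, $\da_w$ is contractible.
\item[(2)] If $w$ is spherical, with fundamental subword
$f=a_1^2\dots a_t^2$, then $\da_f$ is a strong deformation retract of
$\da_w$, and both spaces are homotopy equivalent to $S^{2t-1}$.
\end{enumerate}
\end{thm}

\pr Factor $w$ as in~\eqref{eq:fact}. We claim that the concatenation
map
\[\mu_w:\da_{a_1a_1}*\dots*\da_{a_ta_t}*\da_r\ra\da_w\]
is a homotopy equivalence. For $t=0$ it is the identity. For $t\geq 1$
write $w=a_1u_1a_1v$. Then $\mu_w=\varphi\circ(\id*\mu_v)$, and the
claim follows from Proposition~\ref{prop:key} by induction on~$t$.
Each $\da_{a_ia_i}$ is a circle, so the domain of $\mu_w$ is
$S^{2t-1}*\da_r$.

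If $w$ is not spherical, then $\da_r$ is a cone, and hence so is
$S^{2t-1}*\da_r$. This proves~(1).

If $w$ is spherical, then $r$ is empty. The homotopy equivalences
$\mu_w$ and $\mu_f$ then have the same domain $S^{2t-1}$, and
$\mu_w=\iota\circ\mu_f$, where $\iota:\da_f\hra\da_w$ is the
inclusion. Hence $\iota$ is a homotopy equivalence, and
Lemma~\ref{lm:sdr} gives~(2). \qed

\subsection{Last remarks} $\,$

\nin We record three consequences.

\begin{itemize}
\item The word $a^n$ is spherical exactly when $n$ is even. So
$\da_{a^n}$ is contractible for odd $n$ and homotopy equivalent to
$S^{n-1}$ for even~$n$, as was shown in~\cite{AMS}.

\item For nonempty $w$, the group $\pi_1(\da_w)$ is infinite cyclic if
$w$ is circular, and trivial otherwise. This is
\cite[Theorem~4.2]{Ko16}, which serves there as a step towards the
main theorem.

\item If $p$ is spherical and $q$ is arbitrary, then the concatenation
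map $\da_p*\da_q\ra\da_{pq}$ is a homotopy equivalence, even when $p$
and $q$ share letters. Indeed, its composition with $\mu_p*\mu_q$ is
$\mu_{pq}$. The example $p=q=a$ shows that the hypothesis on $p$
cannot be dropped.
\end{itemize}

\begin{thebibliography}{AMS93}

\bibitem[AMS93]{AMS} R.N.~Andersen, M.M.~Marjanovi\'c, R.M.~Schori,
{\it Symmetric products and higher-dimensional dunce hats},
Topology Proc.\ {\bf 18} (1993), 7--17.

\bibitem[Br06]{Br06} R.~Brown, {\it Topology and Groupoids},
BookSurge, Charleston, 2006.

\bibitem[Fo98]{Fo98} R.~Forman, {\it Morse theory for cell complexes},
Adv.\ Math.\ {\bf 134} (1998), 90--145.

\bibitem[Ha02]{Ha02} A.~Hatcher, {\it Algebraic Topology},
Cambridge University Press, Cambridge, 2002.

\bibitem[Ke05]{Ke05} M.C.~Kerz,
{\it The complex of words and Nakaoka stability},
Homology Homotopy Appl.\ {\bf 7} (2005), 77--85; arXiv:math/0410261.

\bibitem[Ko16]{Ko16} D.N.~Kozlov,
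{\it Topology of scrambled simplices}, arXiv:1609.00505 (2016).
Statement numbers refer to the arXiv version.

\bibitem[Mi63]{Mi63} J.~Milnor, {\it Morse Theory},
Annals of Mathematics Studies {\bf 51},
Princeton University Press, Princeton, 1963.

\bibitem[Ze64]{Ze64} E.C.~Zeeman, {\it On the dunce hat},
Topology {\bf 2} (1964), 341--358.

\end{thebibliography}

\end{document}
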